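\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,theorem}
\theoremheaderfont{\scshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\normalfont}
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1]{\par\noindent{\bf Proof of #1.} }{\hfill\rule{0.5em}{0.5em}\par\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{{\mathbb{T}^2}}
\newcommand{\gu}{\mathbf{u}}
\newcommand{\gm}{\mathbf{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\epsilon}

\title{Degenerate parabolic equations for tidal dunes with moving slack water:
sharp uniform estimates and homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
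\begin{document}
\maketitle

\begin{abstract}\noindent
Faye, Fr\'enod and Seck bounded the solutions of their singularly perturbed dune models
independently of the small parameter, under two assumptions that make the diffusion degenerate
at the same moments over the whole seabed. We prove that either assumption can be removed,
but not both. The bound holds for all time as soon as the diffusion coefficient has a positive
tidal average at each point. When its square root is Lipschitz, exponential relaxation is
equivalent to a Poincar\'e inequality for that average. With no positivity at all, we find the
optimal growth exponent. Finally we prove strong convergence with a rate and a corrector
result, both in the degenerate case.

\begin{center}{\bf Keywords}\end{center}
Degenerate parabolic equation; Time-periodic solutions; Homogenization; Corrector;
Long time behavior; Dune morphodynamics.

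\begin{center}{\bf AMS Mathematics Subject Classification}\end{center}
35K65; 35B25; 35B40; 35B10; 86A60.
\end{abstract}

\section{Introduction and results}
On a tidal shelf, sand goes back and forth twice a day, while dunes change over months or years.
Faye, Fr\'enod and Seck \cite{FFS1} described this separation of scales by a parabolic equation
whose diffusion vanishes where the current is too weak to move sand. Their main theorem, and
its extensions known to us, require slack water to occur everywhere at once. A travelling tidal
wave does not behave so. The purpose of this paper is to let the degeneracy move, and to find
how much positivity is really needed.

The short-term and mean-term models of \cite{FFS1} for the seabed height $z^\eps$ read,
on $\T=\R^2/\mathbb Z^2$,
\begin{equation}\label{model}
\partial_t z^\eps-\frac1\eps\nabla\cdot(A^\eps\nabla z^\eps)=\frac1\eps\nabla\cdot C^\eps,
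\qquad z^\eps_{|t=0}=z_0,
\end{equation}
\begin{equation}\label{coef}
A^\eps=a(1-b\eta\gm)\,g_a(|\gu|),\qquad
C^\eps=c(1-b\eta\gm)\,g_c(|\gu|)\frac{\gu}{|\gu|}.
\end{equation}
Here $a>0$, and $g_a\ge g_c\ge0$ are Lipschitz with $g_c(0)=0$. The water velocity and height are
$(\gu,\gm)=(\cU,\cM)(y^\eps(t),t/\eps,x)$, where $\cU(y,\theta,x)$ and $\cM(y,\theta,x)$ have
bounded first derivatives and period 1 in $\theta$. In the short-term model $\eta=\eps$ and
$y^\eps(t)=t$. In the mean-term model $\eta=\sqrt\eps$, $y=(t,\tau)$ and
$y^\eps(t)=(t,t/\sqrt\eps)$. We take $|b\eta\gm|\le1/2$, which keeps the equation parabolic.

Let $U_{thr}\ge0$ be such that $g_a\ge G_{thr}>0$ on $[U_{thr},\infty)$. Theorem 1.1 of
\cite{FFS1} gives existence, uniqueness and an $\eps$-independent bound in
$L^\infty([0,T),L^2(\T))$ under a \emph{freezing} and a \emph{window} assumption:
\begin{itemize}
\item[(F)] wherever $|\cU|\le U_{thr}$, the derivatives of $\cU$ and $\cM$ in $y$ and $x$ vanish;
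\item[(W)] there is an interval $[\theta_\alpha,\theta_\omega]$ on which $|\cU|\ge U_{thr}$
for all $y$ and $x$.
\end{itemize}
Both are kept in \cite{FFS2}, which treats the long-term model and homogenizes the mean-term one,
and in \cite{TBFS}, which treats bounded domains.

Our first three theorems use neither the form (\ref{coef}), nor periodicity, nor any regularity
in time. We assume throughout that $A=A^\eps$ and $C=C^\eps$ are measurable in $t$ and that,
for a constant $\gamma$ and every $t$,
\begin{equation}\label{H}
0\le A\le\gamma,\qquad |C|\le\gamma A,\qquad |\nabla A|+|\nabla C|\le\gamma,\qquad
\|\nabla\sqrt A\|_2\le\gamma,
\end{equation}
where $\|\cdot\|_p$ is the norm of $L^p(\T)$. The last bound serves only for uniqueness and
stability. Some statements use, for a $\kappa\in[0,1]$, the condition
\begin{equation}\tag{R$_\kappa$}
|\nabla A|+|\nabla C|\le\gamma A^{1-\kappa},
\end{equation}
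which weakens as $\kappa$ grows. Assumption (F) implies (R$_0$), the cubic transport law
satisfies (R$_{1/3}$), and (R$_1$) is part of (\ref{H}). We replace (W) by a \emph{mobility}
condition, which asks that each point be moved at some time during $\ell$ consecutive tides:
there are $\ell,m>0$ such that
\begin{equation}\tag{M}
\langle A^\eps\rangle_{t}(x):=\frac1\eps\int_t^{t+\ell\eps}A^\eps(t',x)\,dt'\ge m
\qquad\text{for all }t\ge0,\ x\in\T .
\end{equation}

A \emph{weak solution} is a weakly continuous function $z\in L^\infty_{loc}([0,\infty),L^2(\T))$
such that, for all smooth $\phi(x)$,
\begin{equation}\label{weak}
\int z(t)\phi=\int z_0\phi+\frac1\eps\int_0^t\!\!\int
\big(z\,\nabla\cdot(A\nabla\phi)-C\cdot\nabla\phi\big).
\end{equation}
It has \emph{finite dissipation} if $\sqrt A\,\nabla z:=\nabla(\sqrt A z)-z\nabla\sqrt A$ is square
integrable on bounded time intervals. It is a \emph{solution} if, on each $[0,T]$, it is a limit in
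$C([0,T],L^2(\T))$ of bounded weak solutions with finite dissipation. Under (R$_{1/2}$), hence
under (F), every weak solution is a solution (corollary \ref{wp}). We write $\bar f=\int_\T f$.
The positive constants $K$, $\lambda$ depend only on the constants in the assumptions, and never
on $\eps$, $t$ or $z_0$.

\begin{theorem}\label{th1}
Under (\ref{H}), for any $z_0\in L^2(\T)$, problem (\ref{model}) has a unique solution
$z^\eps\in C([0,\infty),L^2(\T))$, and its mean is constant. If (M) holds, then
\begin{equation}\label{bound}
\|z^\eps(t)\|_p\le\|z_0\|_p+Kp\qquad\text{for all }t\ge0,\ 2\le p<\infty,
\end{equation}
and any two solutions on $[t_0,\infty)$ with the same mean satisfy, for $t\ge t_0\ge0$,
\begin{equation}\label{relax}
\|z^\eps(t)-\tilde z^\eps(t)\|_2\le Ke^{-\lambda(t-t_0)/\eps}\|z^\eps(t_0)-\tilde z^\eps(t_0)\|_2 .
\end{equation}
\end{theorem}
This contains theorem 1.1 of \cite{FFS1}. It also removes the dependence of the bound on $T$, and
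the requirement made there that the dependence of $\cU$ on $\tau$ be of size $\sqrt\eps$.
The next result shows that (M) is the right condition.

\begin{theorem}\label{th2}
Assume (\ref{H}) and (R$_\kappa$) with $\kappa\le1/2$. Then (\ref{relax}) holds for some
$K,\lambda$ if and only if there are $\ell,m>0$, independent of $\eps$, such that
\begin{equation}\tag{P}
\int_\T\langle A^\eps\rangle_t\,|\nabla f|^2\ge m\|f-\bar f\|_2^2
\qquad\text{for all }t\ge0,\ f\in C^\infty(\T).
\end{equation}
In that case (\ref{bound}) holds too. If $\kappa<1/2$, then (P) is equivalent to (M).
\end{theorem}

We now drop every lower bound on $A^\eps$. The energy estimate alone allows a growth
like $(t/\eps)^{1/2}$.

\begin{theorem}\label{th3}
Assume (\ref{H}).
\begin{itemize}
\item[(i)] Under (R$_\kappa$), we have
$\|z^\eps(t)\|_2\le\|z_0\|_2+K(t/\eps)^{\kappa/(1+2\kappa)}$ for all $t>0$.
\item[(ii)] Under (R$_0$), or if $A^\eps$ and $C^\eps$ do not depend on $x_2$, we have
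$\|z^\eps(t)\|_p\le\|z_0\|_p+K$ for all $t\ge0$ and $2\le p\le\infty$.
\item[(iii)] Let $0<\kappa\le1/2$, $g_a(u)=g_c(u)=u^{1/\kappa}$, $a=c=1$, $b=0$ and $z_0=0$.
There is a Lipschitz velocity $\gu(x)$, independent of $t$ and $\eps$, such that (\ref{H}) and
(R$_\kappa$) hold and, for small $\eps$,
\[
\sup_{t\le1}\|z^\eps(t)\|_2\ge K^{-1}\eps^{-\kappa/(1+2\kappa)}|\log\eps|^{-3}.
\]
There is also a $C^\infty$ velocity for which this supremum tends to infinity as $\eps\to0$.
\end{itemize}
\end{theorem}
So (F) can be removed by theorem \ref{th1} and (W) by part (ii), while part (iii) shows that they
cannot both be removed. For the cubic law the worst growth has exponent exactly $1/5$.
Part (ii), with $\eps^2$ in place of $\eps$, also gives the uniform bound of \cite{FFS2} for the
long-term model, without (W).

We turn to the limit $\eps\to0$, with coefficients of the form (\ref{coef}). Set
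$\cA=a\,g_a(|\cU|)$ and $\cC=c\,g_c(|\cU|)\,\cU/|\cU|$, and assume that
\begin{equation}\label{H2}
\left\{\begin{array}{l}
\cA,\ \cC,\ \cM\text{ are bounded, Lipschitz in }(y,\theta,x)\text{ and of period 1 in }\theta,\\[2pt]
(\cA,\cC)\text{ satisfies (\ref{H}) for every }y,\qquad \int_0^1\cA(y,\theta,x)\,d\theta\ge m>0.
\end{array}\right.
\end{equation}
We write $D=(\partial_y,\nabla)$ and $f^\eps(t,x)=f(y^\eps(t),t/\eps,x)$ for a profile
$f(y,\theta,x)$.

\begin{theorem}\label{th4}
Under (\ref{H2}), for every $y$ there is a unique solution $U$, of period 1 in $\theta$ and with
mean $\bar z_0$, to
\begin{equation}\label{cell}
\partial_\theta U-\nabla\cdot(\cA\nabla U)=\nabla\cdot\cC .
\end{equation}
For small $\eps$ and all $t\ge0$,
\begin{equation}\label{rate}
\|z^\eps(t)-U^\eps(t)\|_2\le Ke^{-\lambda t/\eps}\|z_0-U^\eps(0)\|_2+K\eta^\alpha
\end{equation}
holds in each of the following cases:
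\begin{itemize}
\item[(a)] with $\alpha=\beta/21$, if
$\sup_{y,\theta}\int_{\{\cA>0\}}|\nabla\cA|^2\cA^{-1-\beta}dx\le\gamma$ for a $\beta\in(0,1]$;
\item[(b)] with $\alpha=1$, if $|D\cA|+|D\cC|\le\gamma\sqrt\cA$.
\end{itemize}
\end{theorem}
Case (a) covers the threshold law of \cite{FFS1}. Case (b) covers the cubic law, and also
(F)--(W), under which \cite{FFS1,FFS2} prove two-scale convergence. The corrector results of those
papers require $U_{thr}=0$, that is, uniform ellipticity. Ours does not. Let $\partial_*$ be
$\partial_t$ in the short-term model and $\partial_\tau$ in the mean-term model.

\begin{theorem}\label{th5}
In case (b) of theorem \ref{th4}, assume that the derivatives of $\cA$ and $\cC$ in $(y,x)$ are
bounded up to order three. Then for every $y$ there is a unique weak solution $U_1$, of period 1
in $\theta$ and with zero mean, to
\begin{equation}\label{corr}
\partial_\theta U_1-\nabla\cdot(\cA\nabla U_1)
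=-\partial_*U-b\,\nabla\cdot\big(\cM(\cA\nabla U+\cC)\big).
\end{equation}
It is bounded in $H^1(\T)$ and, for small $\eps$ and all $t\ge0$,
\begin{equation}\label{rate2}
\|(z^\eps-U^\eps-\eta U_1^\eps)(t)\|_2\le
Ke^{-\lambda t/\eps}\|z_0-(U^\eps+\eta U_1^\eps)(0)\|_2+K\eta^2 .
\end{equation}
\end{theorem}

\begin{remark}
The exponent $\alpha=1$ is therefore optimal when $U_1\not\equiv0$. We do not claim that the
exponent in case (a) is optimal. The initial layer cannot be omitted: the estimate of theorem 1.3
of \cite{FFS1}, taken at $t=0$, forces $z_0=U^\eps(0)$. The sign of $\partial_*U$ in (\ref{corr})
is opposite to the one printed in \cite{FFS1}, and agrees with the mean-term corrector of
\cite{FFS2}.
\end{remark}

\begin{remark}
Several ideas come from other fields. Conditions (M) and (P) are forms of persistent excitation;
see Morgan and Narendra \cite{MN} for matrices, and Bonnet, Pouradier Duteil and Sigalotti
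\cite{BPS} for bounded operators. Mourrat and Otto \cite{MO} control a weighted gradient by the
time-integrated dissipation, for walks in degenerate dynamic environments on a lattice. Lemmas
\ref{bern} and \ref{gap} play that role here, the first one by Bernstein's method. Uniqueness for
$\sqrt A\in H^1$ follows the commutator method of DiPerna and Lions \cite{DL} and Le Bris and Lions
\cite{LL}, which we make quantitative by doubling variables as in Kruzhkov and Kuznetsov. The
duality argument in corollary \ref{wp} is classical \cite{OR}. Lemma \ref{level} is a continuous
counterpart of the bounds for finitely many averaging agents of Chazelle \cite{Ch} and Hendrickx
and Tsitsiklis \cite{HT}, and it uses the Cauchy--Schwarz inequality on level sets as Talenti
\cite{Ta} does.
\end{remark}

\section{Modeling}
We refer to \cite{FFS1} for the derivation of (\ref{model}), and only discuss which currents and
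transport laws the assumptions allow.

\subsection{The assumptions (F) and (W)}
Assume (F), and let $v$ be a value of $\cU(y,\theta,\cdot)$ with $|v|<U_{thr}$. The set of $x$
where this value is taken is open and closed. Hence a current that is weak at one point is, at
that moment, the same at all points.

Under (F), at each point either $DA=0$ and $DC=0$, or $A\ge aG_{thr}/2$. This gives (R$_0$),
(\ref{H}) and the bound of case (b) in theorem \ref{th4}. Assumption (W) gives (M) with $\ell=1$
and $m=aG_{thr}(\theta_\omega-\theta_\alpha)/2$. In the mean-term model of \cite{FFS1} the
profile $\cU$ depends on $\eps$. This is allowed, since only uniform bounds matter, and $U$ then
depends on $\eps$ as well.

\subsection{Transport laws and travelling tides}
Take $g_a=g_c=g$ with $g(u)=(u^2-u_c^2)_+^\mu$, $\mu>1$ and $u_c\ge0$. The laws of Van Rijn type
in \cite{FFS1} have $\mu=3/2$, and $u_c=0$ gives the cubic law. Let $\cU$ be bounded together with
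its first derivatives and its second derivatives in $x$. Condition (R$_\kappa$) holds with
$\kappa=1/\mu$ if $u_c>0$, and with $\kappa=1/(2\mu)$ if $u_c=0$. Set $\varsigma=|\cU|^2-u_c^2$,
take $0\le\beta<1-1/\mu$ and put $\iota=\mu(1-\beta)-1>0$. Then
\[
\int_{\{\varsigma>0\}}\frac{|\nabla g(|\cU|)|^2}{g(|\cU|)^{1+\beta}}
=\mu^2\int_{\{\varsigma>0\}}\varsigma^{\iota-1}|\nabla\varsigma|^2
=-\frac{\mu^2}{\iota}\int_\T\varsigma_+^\iota\,\Delta\varsigma\le K .
\]
The integration by parts is justified by using $(\varsigma_++\delta)^\iota$ and letting
$\delta\to0$. So (\ref{H}) holds, and so does the bound of case (a). For the cubic law,
$\cA=a|\cU|^3$ and $\cC=c|\cU|^2\cU$ satisfy the bound of case (b). They have the regularity
required in theorem \ref{th5} when $\cU$ has three bounded derivatives.

For these laws, the lower bound in (\ref{H2}) just says that
$\inf_{y,x}\max_\theta|\cU|>u_c$. An example is the travelling wave
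\[
\cU=u_0(y,x)\cos\big(2\pi(\theta-x_1)\big)\,(1,0),\qquad \inf u_0>u_c .
\]
It violates both (F) and (W). At every moment $\cA$ vanishes on two circles that disconnect
the torus.

\begin{remark}
Condition (P) is necessary for relaxation, but not for boundedness, as theorem \ref{th3}(ii) shows.
We leave open whether (\ref{bound}) holds for a generic tide that leaves a moving open region at
rest. For the threshold law with $\mu=3/2$, theorem \ref{th3}(i) then gives $O(\eps^{-2/7})$.
\end{remark}

\section{Existence and estimates, proof of theorems \ref{th1} and \ref{th2}}
From now on we use the fast time $s=t/\eps$ and drop the superscripts, so that
\begin{equation}\label{fast}
\partial_s z=\nabla\cdot(A\nabla z+C).
\end{equation}
For $0<\nu\le1$, the pair $(A+\nu,C)$ satisfies (\ref{H}) with $\gamma+1$. By the standard theory
\cite{LSU}, the corresponding problem has a unique solution $z^\nu$, continuous in time with values
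in $L^2(\T)$ and square integrable in time with values in $H^1(\T)$. Its mean is constant, and
differences of solutions are contracted in every $L^p$. The maximum principle and the energy
estimate give
\begin{equation}\label{visc}
\|z^\nu(s)\|_\infty\le\|z_0\|_\infty+2\gamma s,\qquad
\int_0^s\!\!\int(A+\nu)|\nabla z^\nu|^2\le\|z_0\|_2^2+\gamma^3s .
\end{equation}

We shall often work with \emph{smooth coefficients}, which means that $A,C$ are smooth and $A>0$.
They are obtained by mollifying $(A+\nu,C)$ in $(s,x)$, using later times only. The pointwise
bounds in (\ref{H}) and conditions (R$_\kappa$), (M), (P) are convex and invariant under these
translations, so they are preserved. For fixed $\nu$, the solutions converge when the mollification
is removed.

\begin{lemma}\label{stab}
Let $N\ge1$, $S\le N$ and $0\le\delta\le1$. Let $(A_i,C_i)$, $i=1,2$, satisfy (\ref{H}), with
$|A_1-A_2|+|C_1-C_2|\le\delta$ on $Q=(0,S)\times\T$. Let $z_i$ be weak solutions with the same
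datum $z_0$, such that $|z_i|\le N$ and $\|\sqrt{A_i}\nabla z_i\|_{L^2(Q)}\le N$. Then, for
$0<h\le h_0(\gamma)$,
\[
\sup_{s\le S}\|z_1-z_2\|_2^2\le4\sup_{|\xi|\le h}\|z_0(\cdot+\xi)-z_0\|_2^2
+KN^3\Big(\sqrt h+\frac{\sqrt\delta}h+\omega(h)\Big),
\]
where $\omega(h)=\sum_i\|\mathbf 1_{\{A_i<2\sqrt h\}}\nabla\sqrt{A_i}\|_{L^2(Q)}$ tends to $0$
with $h$.
\end{lemma}
\begin{proof}{lemma \ref{stab}}
Set $\sigma_i=\sqrt{A_i}$, $G_i=\sigma_i\nabla z_i$, $H_i=C_i/\sigma_i$ (zero where $\sigma_i=0$)
and $F_i=G_i+H_i$. Then $|H_i|\le\gamma\sigma_i$, $\|F_i\|_{L^2(Q)}\le KN$, and (\ref{weak})
reads $\partial_sz_i=\nabla\cdot(\sigma_iF_i)$. Since $\nabla\sigma_i=0$ almost everywhere on
$\{\sigma_i=0\}$, dominated convergence gives $\omega(h)\to0$.

The first step is a commutator estimate. Let $\rho_h$ be an even nonnegative mollifier supported in
the ball of radius $h$, and $r_i=\sigma_i\nabla\rho_h*z_i-\rho_h*G_i$. We omit the index $i$ and
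take $\gamma h\le\sqrt h/2$. If $A(s,x)\ge\sqrt h$, then $A\ge\sqrt h/2$ on $B(x,h)$, so $z$ is
$H^1$ there and
\[
|r(x)|=\Big|\int\Big(\frac{\sigma(x)}{\sigma(x')}-1\Big)G(x')\rho_h(x-x')\,dx'\Big|
\le2\gamma\sqrt h\,(\rho_h*|G|)(x).
\]
If $A(s,x)<\sqrt h$, then $A<2\sqrt h$ on $B(x,h)$, and we use
\[
r(x)=\int z(x-\xi)\big(\sigma(x)-\sigma(x-\xi)\big)\nabla\rho_h(\xi)\,d\xi
+\rho_h*(z\nabla\sigma)(x).
\]
Writing $\sigma(x)-\sigma(x-\xi)$ as an integral of $\nabla\sigma$ along the segment and applying
Minkowski's inequality, we obtain from the two cases
\begin{equation}\label{comm}
\|r_i\|_{L^2(Q)}\le KN\big(\sqrt h+\omega(h)\big).
\end{equation}
Now $\frac12\frac d{ds}\int z\,\rho_h*z=-\int F\cdot(\rho_h*G+r)$. Integrating in time and letting
$h\to0$ gives the energy identity $\frac12\frac d{ds}\|z\|_2^2=-\int F\cdot G$.

The second step compares $H_1=H_1(x)$ and $H_2=H_2(x')$ for $|x-x'|\le h$. The corresponding values
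of $A_i$, and those of $C_i$, differ by at most $\Lambda=\delta+\gamma h$. If both values of $A_i$
are at most $2\Lambda$, then $|H_i|\le\gamma\sqrt{2\Lambda}$. Otherwise both are at least
$\Lambda$, and
\[
|H_1-H_2|\le\frac{|C_1-C_2|}{\sigma_1}+\gamma\frac{\sigma_2|\sigma_1-\sigma_2|}{\sigma_1}
\le(1+\gamma)\sqrt\Lambda .
\]
In all cases $|H_1-H_2|^2\le K(\delta+h)$.

In the last step we set $\Theta_{ij}=\iint\rho_h(x-x')|z_i(x)-z_j(x')|^2\,dx\,dx'$. The energy
identities and the equations give
\begin{align*}
\tfrac12\Theta_{12}'={}&-\iint\rho_h(x-x')\,(F_1(x)-F_2(x'))\cdot(G_1(x)-G_2(x'))\\
&+\int F_1\cdot\big(r_2+(\sigma_1-\sigma_2)\nabla\rho_h*z_2\big)
+\int F_2\cdot\big(r_1+(\sigma_2-\sigma_1)\nabla\rho_h*z_1\big).
\end{align*}
By Young's inequality, the first term is at most
$\frac14\iint\rho_h|H_1(x)-H_2(x')|^2\le K(\delta+h)$. For the others we use (\ref{comm}),
$|\sigma_1-\sigma_2|\le\sqrt\delta$ and $|\nabla\rho_h*z_i|\le KN/h$. Thus
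\[
\Theta_{12}(s)\le\Theta_{12}(0)+KN^3\big(\sqrt h+\sqrt\delta/h+\omega(h)\big),
\]
and the same holds for $\Theta_{22}$. Jensen's inequality gives
$\|z_i-\rho_h*z_2\|_2^2\le\Theta_{i2}$, and the lemma follows.
\end{proof}

The next estimate uses as a weight the diffusion accumulated since time $0$.

\begin{lemma}\label{bern}
Let $A$ be smooth with $0<A\le\gamma$ and $|\nabla A|\le\gamma\sqrt A$. Let $v$ be a smooth solution
of $\partial_sv=\nabla\cdot(A\nabla v)+\sqrt Af_1+f_2$ for $0\le s\le1$, and let
$w(s,x)=w_0+\int_0^sA(s',x)\,ds'$ with $w_0\in\{0,1\}$. Then
\[
\frac d{ds}\int w|\nabla v|^2+\int wA|\Delta v|^2\le
K\int(A+w)|\nabla v|^2+K\int w\big(f_1^2+|\nabla f_2|^2\big).
\]
\end{lemma}
\begin{proof}{lemma \ref{bern}}
By the Cauchy--Schwarz inequality, $|\nabla w|\le\gamma\int_0^s\sqrt A\le\gamma\sqrt w$. We have
\[
\frac d{ds}\int w|\nabla v|^2=\int A|\nabla v|^2
-2\int\nabla\cdot(w\nabla v)\big(\nabla\cdot(A\nabla v)+\sqrt Af_1\big)
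+2\int w\nabla v\cdot\nabla f_2 .
\]
The integrand of the middle term equals $(X+Y)(X+Z)$, where
\[
X=\sqrt{wA}\,\Delta v,\qquad Y=\sqrt{A/w}\,\nabla w\cdot\nabla v,\qquad
Z=\sqrt{w/A}\,\nabla A\cdot\nabla v+\sqrt wf_1 .
\]
Here $|Y|\le\gamma\sqrt A|\nabla v|$ and $|Z|\le\sqrt w(\gamma|\nabla v|+|f_1|)$. We conclude with
$2(X+Y)(X+Z)\ge X^2-3Y^2-3Z^2$.
\end{proof}

\begin{corollary}\label{wp}
Under (\ref{H}), for any $z_0\in L^2(\T)$, $z^\nu$ converges in $C([0,S],L^2(\T))$ for every $S$,
and the limit is the unique solution of (\ref{fast}). Under (R$_{1/2}$) it is also the unique weak
solution.
\end{corollary}
\begin{proof}{corollary \ref{wp}}
Let first $z_0$ be bounded. By (\ref{visc}), lemma \ref{stab} applies to $z^\nu$ and $z^{\nu'}$
with $\delta=|\nu-\nu'|$. The function $\omega$ for $A+\nu$ is at most the one for $A$. Letting
$\nu,\nu'\to0$ and then $h\to0$, we see that $z^\nu$ converges. The limit is a bounded weak
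solution. It has finite dissipation, because $\sqrt{A+\nu}\to\sqrt A$ in $L^2(0,S;H^1)$. Lemma
\ref{stab} with $\delta=0$ shows that it is the only such function. The $L^2$ contraction extends
convergence and uniqueness to all $z_0\in L^2(\T)$.

Assume (R$_{1/2}$), and let $v$ be the difference of two weak solutions with the same datum. For
smooth $\phi$, let $\psi$ solve $-\partial_s\psi=\nabla\cdot((A+\nu)\nabla\psi)$ with
$\psi(S)=\phi$. Apply lemma \ref{bern} with $w_0=1$ on successive unit intervals, in reversed time
and after mollification. It shows that $\psi\in L^2(0,S;H^2)\cap H^1(0,S;L^2)$, with
$\nu\iint|\Delta\psi|^2$ bounded independently of $\nu$. So $\psi$ is an admissible test function,
and $\int v(S)\phi=-\nu\iint v\Delta\psi=O(\sqrt\nu)$. Hence $v=0$.
\end{proof}

It is now enough to prove estimates for smooth coefficients and data. After rescaling time we may
take $\ell=1$ in (M) and (P). We denote by $P(s,s')$ the evolution operator of
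$\partial_sv=\nabla\cdot(A\nabla v)$.

\begin{lemma}\label{gap}
Assume (\ref{H}) and either (M), or (P) and (R$_{1/2}$). There is $q<1$, depending only on
$\gamma$ and $m$, such that $\|P(s+1,s)f\|_2\le q\|f\|_2$ for all $s$ and all $f$ with $\bar f=0$.
\end{lemma}
\begin{proof}{lemma \ref{gap}}
Take the initial time to be $0$. Set $v(s)=P(s,0)f$, $d(s)=\int A|\nabla v|^2$ and
$\cD=\int_0^1d(s)\,ds$. Since $2\cD=\|f\|_2^2-\|v(1)\|_2^2$, it suffices to prove that
$\|f\|_2^2\le K\cD$, or that $\|v(1)\|_2^2\le K\cD$.

Assume (M). Let $B$ be a ball of radius $r=\min(1/4,m/(2\gamma))$, and $B'$ the concentric ball of
radius $r/2$. The Lipschitz bound on $A$ gives $\int_0^1\inf_BA(s,\cdot)\,ds\ge m/2$. Hence there is
a time $s_B\in[0,1]$ at which $\int_B|\nabla v|^2\le2\cD/m$. By Poincar\'e's inequality,
$\int_B|v(s_B)-c_B|^2\le K\cD$ for a constant $c_B$.

The time $s_B$ depends on the ball, so we carry this information back to time $0$. Let $\chi$ be a
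cutoff supported in $B$ and equal to 1 on $B'$, and set $E(s)=\int\chi^2(v-c_B)^2$. Then
\[
|E'|=\Big|2\int\chi^2A|\nabla v|^2+4\int\chi(v-c_B)A\nabla v\cdot\nabla\chi\Big|
\le2d+K\sqrt{Ed}\le E+Kd .
\]
Gronwall's lemma, used backward from $s_B$, yields $\int_{B'}|f-c_B|^2\le E(0)\le K\cD$. Fix a
finite cover of $\T$ by such open balls $B'$, depending only on $r$. The constants of two
overlapping balls differ by at most $K\sqrt\cD$. As $\T$ is connected, $\|f-c\|_2^2\le K\cD$ for a
single constant $c$. Since $\bar f=0$, this gives $\|f\|_2^2\le K\cD$.

Assume (P) and (R$_{1/2}$). Lemma \ref{bern} with $w_0=0$ and Gronwall's lemma give
$\int w(1)|\nabla v(1)|^2\le K\cD$. By (P), the left-hand side is at least $m\|v(1)\|_2^2$.
\end{proof}

\begin{proof}{theorem \ref{th1}}
Existence, uniqueness and conservation of the mean follow from corollary \ref{wp}. Iterating lemma
\ref{gap} gives (\ref{relax}). Next,
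\[
z(s)=P(s,0)z_0+\int_0^sP(s,s')\,\nabla\cdot C(s')\,ds' .
\]
The function $\nabla\cdot C$ is bounded and has zero mean. So the integrand is at most $K$ in
$L^\infty$ and at most $Ke^{-\lambda(s-s')}$ in $L^2$. By interpolation it is at most
$Ke^{-2\lambda(s-s')/p}$ in $L^p$, and (\ref{bound}) follows.
\end{proof}

We record an elementary fact. If $0<w\le\gamma$ and $|\nabla w|\le\gamma w^{1-\kappa}$ on $\T$,
there is $c_0=c_0(\gamma)>0$ such that, for every $x_0$,
\begin{equation}\label{ball}
\tfrac12w(x_0)\le w\le2w(x_0)\quad\text{on }B(x_0,r),\qquad r=c_0w(x_0)^\kappa\le1/4 .
\end{equation}
Indeed, $|\nabla w|\le2\gamma w(x_0)^{1-\kappa}$ along any ray from $x_0$ as long as
$w\le2w(x_0)$.

\begin{proof}{theorem \ref{th2}}
If (P) holds, lemma \ref{gap} and the previous proof give (\ref{relax}) and (\ref{bound}).
Conversely, assume (\ref{relax}) and choose $\ell$ with $Ke^{-\lambda\ell}\le1/2$. Let $f$ be smooth
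with $\bar f=0$, and $v(s)=P(s,s_0)f$. For smooth coefficients,
\[
\frac d{ds}\|v-f\|_2^2=-2\int A\nabla v\cdot\nabla(v-f)\le\frac12\int A|\nabla f|^2 .
\]
The integrated inequality passes to the limit, so
\[
\frac14\|f\|_2^2\le\|v(s_0+\ell)-f\|_2^2\le\frac12\int_{s_0}^{s_0+\ell}\!\!\int A|\nabla f|^2 .
\]
This is (P) with $m=1/2$.

Clearly (M) implies (P). Assume (P) with $\kappa<1/2$, and set $w=\nu+\int_s^{s+1}A$. By Jensen's
inequality, $|\nabla w|\le\gamma w^{1-\kappa}$. Testing (P) with a bump function on the ball
(\ref{ball}) gives $mr^2\le Kw(x_0)$, that is, $m\le Kw(x_0)^{1-2\kappa}$. Letting $\nu\to0$
gives (M).
\end{proof}

\section{Estimates without mobility, proof of theorem \ref{th3}}
For the upper bounds we may take smooth coefficients. We may also take $z_0=0$, because $P(s,0)$
contracts every $L^p$. Fix $S>0$ and a smooth $\phi$, and let $\psi$ solve
$-\partial_s\psi=\nabla\cdot(A\nabla\psi)$ with $\psi(S)=\phi$. By Sard's theorem, for each $s$ and
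almost every $k$, the set $\{\psi(s,\cdot)=k\}$ is a finite union of smooth closed curves $\Gamma$.
Set $n=\nabla\psi/|\nabla\psi|$ and $I_\Gamma=\int_\Gamma\sqrt A$. The coarea formula gives
\begin{equation}\label{dual}
\int z(S)\phi=-\int_0^S\!\!\int C\cdot\nabla\psi
=-\int_0^S\!\!\int_\R\sum_\Gamma\Big(\int_\Gamma C\cdot n\Big)\,dk\,ds .
\end{equation}
Together with the energy estimate, it also gives
\begin{equation}\label{first}
\int_0^S\!\!\int_\R\sum_\Gamma I_\Gamma\,dk\,ds=\int_0^S\!\!\int\sqrt A|\nabla\psi|
\le\sqrt S\,\|\phi\|_2 .
\end{equation}
The key point is that the squares of the $I_\Gamma$ obey a bound that depends neither on $S$
nor on $A$.

\begin{lemma}\label{level}
We have $\displaystyle\int_0^S\!\!\int_\R\Big(\sum_\Gamma I_\Gamma\Big)^2dk\,ds\le\frac12\|\phi\|_1$.
\end{lemma}
\begin{proof}{lemma \ref{level}}
Let $j_h(r)=\sqrt{r^2+h^2}$ and $J(s)=\iint j_h(\psi(s,x)-\psi(s,x'))\,dx\,dx'$. Then $J(0)\ge0$ and
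$J(S)\le2\|\phi\|_1+h$. By symmetry and the coarea formula,
\[
J'=2\int_\R\Big(\int_{\{\psi=k\}}A|\nabla\psi|\Big)
\Big(\int_\T j_h''(k-\psi(x'))\,dx'\Big)dk .
\]
The function $\varpi(k)=\int_{\{\psi=k\}}|\nabla\psi|^{-1}$ is continuous near each regular value,
and $j_h''/2$ is a nonnegative approximate identity. So, by the coarea formula again, the lower
limit of the last factor as $h\to0$ is at least $2\varpi(k)$ at each regular value. Fatou's lemma
gives
\[
4\int_0^S\!\!\int_\R\varpi(k)\int_{\{\psi=k\}}A|\nabla\psi|\;dk\,ds\le2\|\phi\|_1 .
\]
Finally, $\big(\int_{\{\psi=k\}}\sqrt A\big)^2\le\varpi(k)\int_{\{\psi=k\}}A|\nabla\psi|$ by the
Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{curve}
Under (R$_\kappa$), for every such curve $\Gamma$ and every $\delta>0$,
\[
\Big|\int_\Gamma C\cdot n\Big|\le\gamma\sqrt\delta\,I_\Gamma+K\delta^{-\kappa}I_\Gamma^2 .
\]
\end{lemma}
\begin{proof}{lemma \ref{curve}}
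Let $A_\Gamma=\max_\Gamma A$ be attained at $x_0$. We always have
$|\int_\Gamma C\cdot n|\le\gamma\sqrt{A_\Gamma}\,I_\Gamma$, which settles the case
$A_\Gamma\le\delta$. It remains to show that
$|\int_\Gamma C\cdot n|\le KA_\Gamma^{-\kappa}I_\Gamma^2$. Let $B=B(x_0,r)$ be the ball
(\ref{ball}) for $w=A(s,\cdot)$, so that $r=c_0A_\Gamma^\kappa$.

If $\Gamma$ leaves $B$, then $I_\Gamma\ge r\sqrt{A_\Gamma/2}$, and the claim follows from the first
bound. If $\Gamma$ stays in $B$, it is a closed plane curve, so $\int_\Gamma n=0$. Denoting its
length by $|\Gamma|$, we get
\[
\Big|\int_\Gamma C\cdot n\Big|=\Big|\int_\Gamma(C-C(x_0))\cdot n\Big|
\le2\gamma A_\Gamma^{1-\kappa}|\Gamma|^2\le4\gamma A_\Gamma^{-\kappa}I_\Gamma^2 .
\]
\end{proof}

\begin{proof}{theorem \ref{th3}}
Formulas (\ref{dual}) and (\ref{first}) and the two lemmas give
\[
\Big|\int z(S)\phi\Big|\le\gamma\sqrt{\delta S}\,\|\phi\|_2+K\delta^{-\kappa}\|\phi\|_1 .
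\]
The choice $\delta=S^{-1/(1+2\kappa)}$ proves (i). If $\kappa=0$, we let $\delta\to0$ and find
$\|z(S)\|_\infty\le K$. If the coefficients do not depend on $x_2$, neither does $z$, and we may take
$\phi=\phi(x_1)$. Each $\Gamma$ is then a circle of length 1 on which $A$ is constant. Hence
$|\int_\Gamma C\cdot n|\le\gamma I_\Gamma^2$, and $\|z(S)\|_\infty\le\gamma/2$. This proves (ii).

For (iii), we let the current run along long and narrow channels. Choose disjoint horizontal bands
in $\T$, of heights $j^{-2}/2$ for $j\ge1$. Set $L_j=2^j$ and $d_j=j^{-2}2^{-j-2}$, and let $e_j$ be
the unit vector $((1-d_j^2)^{1/2},d_j)$. Consider an open rectangle of length $L_j$ along $e_j$ and
of width $d_j$. Its height is at most $L_jd_j+d_j\le j^{-2}/2$. Its translates by
$\mathbb Z\times\{0\}$ are disjoint, since their axes are $d_j$ apart. It therefore embeds in the
$j$-th band, as a set $Q_j$ of area $j^{-2}/4$.

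Let $(\xi,\zeta)$ be centered orthonormal coordinates on $Q_j$, with $\xi$ along $e_j$. Fix
$\Psi,\chi\in C_c^\infty((-\frac12,\frac12)^2)$ with $\Psi\ge0$, $\Psi\not\equiv0$,
$0\le\chi\le1$, and $\chi=1$ near the support of $\Psi$. Define
\[
\gu=\alpha_j\Psi(\xi/L_j,\zeta/d_j)\,e_j\ \text{ on }Q_j,\qquad \gu=0\ \text{ elsewhere}.
\]
This field is Lipschitz for $\alpha_j=d_j$, and $C^\infty$ for $\alpha_j=e^{-1/d_j}$. In both cases
$A=|\gu|^{1/\kappa}$ and $C=|\gu|^{1/\kappa-1}\gu$ satisfy (R$_\kappa$) and (\ref{H}).

Take $\phi=\xi\,\chi(\xi/L_j,\zeta/d_j)$ on $Q_j$, extended by zero. Then $A\nabla\phi=Ae_j=C$ on
$Q_j$, so that
\[
\int C\cdot\nabla\phi\ge\frac{\alpha_j^{1/\kappa}|Q_j|}K,\qquad
\|\nabla\cdot(A\nabla\phi)\|_2\le\frac{K\alpha_j^{1/\kappa}|Q_j|^{1/2}}{L_j},\qquad
\|\phi\|_2\le L_j|Q_j|^{1/2}.
\]
At the fast time $S_j=L_j^2\alpha_j^{-1/\kappa}$, the weak formulation (\ref{weak}) gives
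\[
S_j\int C\cdot\nabla\phi\le
\big(\|\phi\|_2+S_j\|\nabla\cdot(A\nabla\phi)\|_2\big)\sup_{s\le S_j}\|z(s)\|_2 .
\]
Hence $\sup_{s\le S_j}\|z(s)\|_2\ge L_j|Q_j|^{1/2}/K\ge2^j/(Kj)$, which is unbounded. For
$\alpha_j=d_j$, we have $S_j^{\kappa/(1+2\kappa)}\le4j^22^j$, $S_{j+1}\le KS_j$ and
$j\le K\log S_j$. Choosing $j$ with $S_j\le1/\eps<S_{j+1}$ gives the stated lower bound.
\end{proof}

\section{Homogenization, proof of theorem \ref{th4}}
Subtracting a constant, we assume $\bar z_0=0$. Write $y(s)=y^\eps(\eps s)$, so that
$|y'|\le2\eta$. The coefficients of (\ref{fast}) are $(A,C)=(1-b\eta\cM)(\cA,\cC)$, evaluated at
$(y(s),s,x)$. For small $\eps$ they satisfy (\ref{H}) and (M) with $\ell=1$. They also satisfy
(R$_{1/2}$) in case (b), and the integral bound of case (a) when $\cA$ does.

For fixed $y$, lemma \ref{gap} shows that the period map of (\ref{cell}) is a strict contraction on
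functions of zero mean. Its fixed point gives the unique periodic solution $U$, and (\ref{bound})
gives $\|U(y,\theta)\|_2\le K$.

\begin{proof}{theorem \ref{th4}, case (a)}
For $s<0$, set $y(s)=y(0)$ and $(A,C)=(\cA,\cC)(y(0),s,\cdot)$. Let $Z$ be the solution of
(\ref{fast}) that equals $U(y(0),s)$ for $s\le0$. By theorem \ref{th1}, $Z$ is bounded in $L^2$ and
$\|z(s)-Z(s)\|_2$ is at most the first term in (\ref{rate}).

Fix $s_0\ge0$ and set $n=\lceil|\log\eta|/\lambda\rceil$. Let $z_1$ and $z_2$ be the solutions that
vanish at time $s_0-n$, with coefficients $(A,C)$ and $(\cA,\cC)(y(s_0),s,\cdot)$ respectively. By
(\ref{relax}),
\[
\|Z(s_0)-z_1(s_0)\|_2+\|U(y(s_0),s_0)-z_2(s_0)\|_2\le K\eta .
\]
On $[s_0-n,s_0]$, lemma \ref{stab} applies with $N=Kn$, $\delta=Kn\eta$ and
$\omega(h)\le K\sqrt n\,h^{\beta/4}$. With $h=\delta^{2/(4+\beta)}$, it gives
\[
\|z_1(s_0)-z_2(s_0)\|_2^2\le Kn^4\delta^{\beta/(8+2\beta)}\le K\eta^{2\beta/21}.
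\]
The triangle inequality yields (\ref{rate}).
\end{proof}

Case (b) and the corrector rest on the following lemma.

\begin{lemma}\label{per}
Let $A$ be smooth, positive and satisfy (M) with $\ell=1$, $A\le\gamma$ and
$|\nabla A|\le\gamma\sqrt A$. Let $v$ be a smooth function, scalar or vector valued, with zero mean
at all times. Set $\mathcal Lv=\partial_sv-\nabla\cdot(A\nabla v)$.
\begin{itemize}
\item[(i)] If $\mathcal Lv=\nabla\cdot(\sqrt AH)+f$ with $\|H(s)\|_2+\|f(s)\|_2\le N$ for all $s$,
then $\|v(s)\|_2\le Ke^{-\lambda s}\|v(0)\|_2+KN$. If moreover $A$ and $v$ have period 1, then
$\sup_s\|v\|_2^2+\int_0^1\!\int A|\nabla v|^2\le KN^2$.
\item[(ii)] If $A$ and $v$ have period 1 and $\mathcal Lv=\sqrt Af_1+f_2$ with
$|f_1|+|\nabla f_2|\le K|\nabla v|+\Phi$, then
$\sup_s\|\nabla v\|_2^2\le K\int_0^1\!\int(A|\nabla v|^2+\Phi^2)$.
\end{itemize}
\end{lemma}
\begin{proof}{lemma \ref{per}}
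In (i), $f$ has zero mean and
\[
\frac d{ds}\|v\|_2^2+\int A|\nabla v|^2\le\|v\|_2^2+N^2 .
\]
In particular, the solution with zero datum has norm at most $KN$ on a unit interval. By linearity
and lemma \ref{gap}, $\|v(s+1)\|_2\le q\|v(s)\|_2+KN$. Both claims follow from these two
inequalities.

For (ii), apply lemma \ref{bern} with $w_0=0$ to each component, on any interval $[s-1,s]$. Sum
over the components and use Gronwall's lemma. This bounds $\int w|\nabla v(s)|^2$ as required, and
$w\ge m$ at the end of the interval.
\end{proof}

\begin{proof}{theorem \ref{th4}, case (b)}
By the $L^2$ contraction we may take $z_0$ smooth. We mollify $\cA$, $\cC$ and $\cM$ in all
variables at scale $\nu$, and add $\nu$ to $\cA$. The pointwise bounds and the lower bound in
(\ref{H2}) are preserved, and $U$ becomes smooth in $(y,\theta,x)$. All bounds below are uniform in
$y$, $\theta$ and $\nu$.

Apply lemma \ref{per} to (\ref{cell}), first with $H=\cC/\sqrt\cA$ and then with
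$f_1=\nabla\cdot\cC/\sqrt\cA$. This gives $\|\nabla U\|_2\le K$. If $\partial$ is a component of
$D$, then $\partial U$ has zero mean and solves
\begin{equation}\label{dU}
\partial_\theta\,\partial U-\nabla\cdot(\cA\nabla\partial U)
=\nabla\cdot(\partial\cA\,\nabla U+\partial\cC).
\end{equation}
Since $|\partial\cA|+|\partial\cC|\le\gamma\sqrt\cA$, lemma \ref{per}(i) yields
\begin{equation}\label{DU}
\|DU\|_2^2+\int_0^1\!\!\int\cA|\nabla DU|^2\le K .
\end{equation}
Set $\cF=\cM(\cA\nabla U+\cC)$, so that $\|\cF/\sqrt\cA\|_2\le K$. With all profiles evaluated at
$(y(s),s,x)$, we have
\begin{equation}\label{err}
\mathcal L(z-U)=-y'\cdot\partial_yU-b\eta\,\nabla\cdot\cF .
\end{equation}
As $A\ge\cA/2$, lemma \ref{per}(i) applies with $N=K\eta$ and gives (\ref{rate}).

It remains to let $\nu\to0$. The coefficients converge uniformly. The profile $U$ is bounded in
$H^1$, and so is $z$ on bounded time intervals, by lemma \ref{bern} with $w_0=1$. Both are
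equicontinuous in time with values in $H^{-1}$, and $U$ is Lipschitz in $y$ with values in $L^2$. So
subsequences converge in $L^2(\T)$, locally uniformly in the other variables. The limits are weak
solutions of the original equations. By corollary \ref{wp} they are the original $z$ and $U$, and
(\ref{rate}) passes to the limit.
\end{proof}

\section{A corrector result, proof of theorem \ref{th5}}
We keep the smooth approximations and the notation of the last proof. The mollified $\cA$ and $\cC$
have uniformly bounded derivatives in $(y,x)$ up to order three.

\begin{lemma}\label{reg}
The quantities $\|\nabla DU\|_2$, $\|\partial_y^2U\|_2$, $\|U_1\|_{H^1}$ and
$\|\partial_yU_1\|_2$ are bounded uniformly in $y$, $\theta$ and $\nu$.
\end{lemma}
\begin{proof}{lemma \ref{reg}}
The right-hand side of (\ref{dU}) is $\sqrt\cA f_1+f_2$, with
\[
f_1=\frac{\partial\cA}{\sqrt\cA}\,\Delta U,\qquad
f_2=\nabla\partial\cA\cdot\nabla U+\nabla\cdot\partial\cC .
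\]
Thus $|f_1|+|\nabla f_2|\le K(|\nabla DU|+|\nabla U|+1)$. Lemma \ref{per}(ii) for the vector
$v=DU$, together with (\ref{DU}), gives $\|\nabla DU\|_2\le K$.

If $\partial$ and $\partial'$ are derivatives in $y$, then $\partial\partial'U$ solves the periodic
problem with right-hand side
\[
\nabla\cdot(\partial\cA\,\nabla\partial'U+\partial'\cA\,\nabla\partial U)
+\nabla\cdot(\partial\partial'\cA\,\nabla U+\partial\partial'\cC).
\]
The first term is of the form $\nabla\cdot(\sqrt\cA H)$ with $\|H\|_2\le K$, and the second is
bounded in $L^2$. Lemma \ref{per}(i) gives $\|\partial_y^2U\|_2\le K$.

The right-hand side of (\ref{corr}) is $-\partial_*U-b\nabla\cdot\cF$. It has zero mean, so $U_1$
exists by lemma \ref{gap}. Moreover
\[
|\cF|+|D\cF|\le K\sqrt\cA\,(1+|\nabla U|+|\nabla DU|).
\]
We apply lemma \ref{per}(i), and then (ii) with $f_1=-b\nabla\cdot\cF/\sqrt\cA$ and
$f_2=-\partial_*U$. This gives $\|U_1\|_{H^1}\le K$. Finally, for a derivative $\partial$ in $y$,
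the function $\partial U_1$ solves the periodic problem with right-hand side
$\nabla\cdot(\partial\cA\,\nabla U_1-b\,\partial\cF)-\partial\partial_*U$. Lemma \ref{per}(i) bounds
it in $L^2$.
\end{proof}

\begin{proof}{theorem \ref{th5}}
Set $\mathcal R=z-U-\eta U_1$, with the profiles evaluated at $(y(s),s,x)$. It has zero mean. From
(\ref{err}) and (\ref{corr}),
\[
\mathcal L\mathcal R=-(y'\cdot\partial_yU-\eta\,\partial_*U)-\eta\,y'\cdot\partial_yU_1
-b\eta^2\,\nabla\cdot(\cM\cA\nabla U_1).
\]
The first bracket is $0$ in the short-term model and $\eta^2\partial_tU$ in the mean-term model. By
(\ref{DU}) and lemma \ref{reg}, lemma \ref{per}(i) applies with $N=K\eta^2$. This is (\ref{rate2})
for the smooth coefficients.

Let $\nu\to0$. As before, $z$ and $U$ converge, and so does a subsequence of $U_1$, by lemma
\ref{reg} and equation (\ref{corr}). The bound on $\partial_y^2U$ makes $\partial_yU$ converge in
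$L^2$, and $\cF$ converges weakly. So the limit $U_1$ is a weak solution of (\ref{corr}), it is
bounded in $H^1$, and (\ref{rate2}) holds. The difference of two periodic weak solutions with zero
mean solves the homogeneous equation, and hence vanishes by corollary \ref{wp} and lemma \ref{gap}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BPS} B.~Bonnet, N.~Pouradier Duteil and M.~Sigalotti, Consensus formation in first-order
graphon models with time-varying topologies, arXiv:2111.03900.
\bibitem{Ch} B.~Chazelle, The total $s$-energy of a multiagent system,
\emph{SIAM J. Control Optim.} 49 (2011).
\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, Ordinary differential equations, transport theory and
Sobolev spaces, \emph{Invent. Math.} 98 (1989).
\bibitem{FFS1} I.~Faye, E.~Fr\'enod and D.~Seck, Singularly perturbed degenerated parabolic equations
and application to seabed morphodynamics in tided environment, arXiv:0911.4041;
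\emph{Discrete Contin. Dyn. Syst.} 29 (2011).
\bibitem{FFS2} I.~Faye, E.~Fr\'enod and D.~Seck, Long term behaviour of singularly perturbed parabolic
degenerated equation, arXiv:1105.2641.
\bibitem{HT} J.~M.~Hendrickx and J.~N.~Tsitsiklis, Convergence of type-symmetric and cut-balanced
consensus seeking systems, arXiv:1102.2361.
\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and
quasi-linear equations of parabolic type}, Amer. Math. Soc., 1968.
\bibitem{LL} C.~Le Bris and P.-L.~Lions, Existence and uniqueness of solutions to Fokker--Planck type
equations with irregular coefficients, \emph{Comm. Partial Differential Equations} 33 (2008).
\bibitem{MN} A.~P.~Morgan and K.~S.~Narendra, On the uniform asymptotic stability of certain linear
nonautonomous differential equations, \emph{SIAM J. Control Optim.} 15 (1977).
\bibitem{MO} J.-C.~Mourrat and F.~Otto, Anchored Nash inequalities and heat kernel bounds for static
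and dynamic degenerate environments, arXiv:1503.08280; \emph{J. Funct. Anal.} 270 (2016).
\bibitem{OR} O.~A.~Oleinik and E.~V.~Radkevich, \emph{Second order equations with nonnegative
characteristic form}, Plenum, 1973.
\bibitem{Ta} G.~Talenti, Elliptic equations and rearrangements,
\emph{Ann. Scuola Norm. Sup. Pisa} 3 (1976).
\bibitem{TBFS} B.~K.~Thiam, M.~A.~M.~T.~Bald\'e, I.~Faye and D.~Seck, An existence and homogenization
results of degenerate parabolic sand problem transport equations with Robin boundary condition,
arXiv:2306.13925.
\end{thebibliography}
\end{document}
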